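\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Cor}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Assumption}[Theorem]{Assumption}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{THEOREM}{Theorem}
\renewcommand{\theTHEOREM}{\Alph{THEOREM}}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ch}{ch}
\newcommand{\B}{\mathcal B}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\scI}{\mathscr I}
\newcommand{\Std}{\mathscr T^{std}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lc}{\lambda_{\mathbf c}}
\newcommand{\bm}{\mathbf m}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}

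\begin{document}
\title[Decomposition numbers of cyclotomic Brauer algebras]{Decomposition numbers of cyclotomic Brauer algebras via two chains of ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Under a saturation condition, Gao and Rui identified the cell modules of a cyclotomic Brauer algebra with the spaces of homomorphisms from parabolic Verma modules to a tensor module in category $\mathcal O$ of type $B_n$, $C_n$ or $D_n$. This determines the tilting summands of the tensor module and the decomposition numbers of the algebra. We give a short proof of their theorem. It compares the chain of cell ideals with a chain of ideals coming from a parabolic Verma flag, using one weight estimate and a dimension count. We then show that the theorem holds without the saturation condition. In type $C_n$ the labelling has to be corrected by a transposition.
\end{abstract}
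\maketitle

\section{Introduction}

The ground field is $\C$, and $\mathbb N=\{0,1,2,\dots\}$.

Ariki \cite{Ari} expressed the decomposition numbers of cyclotomic Hecke algebras through canonical bases. In the degenerate case they can also be obtained from parabolic category $\mathcal O$ of type $A$, by the higher Schur--Weyl duality of Brundan and Kleshchev \cite{BK}. In types $B_n$, $C_n$, $D_n$ the Hecke algebra is replaced by the cyclotomic Nazarov--Wenzl algebra $\B_{a,r}(\mathbf u)$ of Ariki, Mathas and Rui \cite{AMR}, also called the \emph{cyclotomic Brauer algebra}.

This algebra is weakly cellular. Its right cell modules $C(f,\nu)$ are indexed by the set $\Lambda_{a,r}$ of pairs $(f,\nu)$ in which $0\le 2f\le r$ and $\nu$ is an $a$-multipartition of $r-2f$. Let $D(f,\nu)$ be the quotient of $C(f,\nu)$ by the radical of its invariant form, and let $\bar\Lambda_{a,r}$ be the set of labels with $D(f,\nu)\ne0$. A combinatorial description of $\bar\Lambda_{a,r}$ is recalled in \cite[Theorem~2.5]{GR}; it plays no role here. The problem is to find the multiplicities $[C(f,\lambda):D(\ell,\nu)]$.

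The link with category $\mathcal O$ is due to Ehrig and Stroppel \cite{ES} in level two, and to Rui and Song \cite{RS} in general. Let $\g$ be $\mathfrak{so}_{2n+1}$, $\mathfrak{sp}_{2n}$ or $\mathfrak{so}_{2n}$, with natural module $V$, roots $\Phi$, standard simple roots $\Pi=\{\alpha_1,\dots,\alpha_n\}$, and half sum of positive roots $\rho$. Weights are written in the usual orthonormal basis $\eps_1,\dots,\eps_n$. Put $\eps_\g=-1$ in type $C_n$ and $\eps_\g=1$ otherwise. Fix $0=p_0<p_1<\dots<p_k=n$, and let $I$ be one of
\[
I_1=\Pi\setminus\{\alpha_{p_1},\dots,\alpha_{p_k}\},\qquad I_2=I_1\cup\{\alpha_n\},
\]
with $I=I_2$ in type $B_n$. Set $a=2k$ if $I=I_1$, and $a=2k-1$ if $I=I_2$. Let $\p$ be the parabolic subalgebra attached to $I$. In $\mathcal O^\p$ we write $M^\p(\mu)$, $L(\mu)$ and $T^\p(\mu)$ for the parabolic Verma, simple and indecomposable tilting modules of highest weight $\mu$. For $\mathbf c\in\C^k$, with $c_k=0$ if $I=I_2$, put
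\[
\lc=\sum_{t=1}^k c_t(\eps_{p_{t-1}+1}+\dots+\eps_{p_t}),\qquad M_m=M^\p(\lc)\otimes V^{\otimes m}.
\]

\begin{Assumption}\label{ass}
The module $M^\p(\lc)$ is simple, $r\ge1$, and $p_t-p_{t-1}\ge 2r$ for all $1\le t\le k$.
\end{Assumption}

This assumption is in force throughout. It implies that every $M_m$ is tilting. For $1\le t\le a$ and $1\le l\le 2r$, define
\begin{equation}\label{eta}
\eta_{t,l}=\begin{cases}\eps_{p_{t-1}+l}&\text{if }t\le k,\\ -\eps_{p_{a+1-t}+1-l}&\text{if }t>k,\end{cases}
\qquad u_t=\eps_\g\Big((\lc+\rho,\eta_{t,1})+\frac12\Big).
\end{equation}

\begin{THEOREM}[{\cite[Theorem~5.4]{RS}}]\label{A}
Let $\B=\B_{a,r}(\mathbf u)$, with $\mathbf u$ as in \eqref{eta} and with $\mathbf u$-admissible parameters $\omega$. The operators in \S\ref{tensor} make $M_r$ a right $\B$-module, and this action gives an isomorphism $\B\cong\End_\g(M_r)^{\rm op}$.
\end{THEOREM}

Write $M_r=\bigoplus_\mu T^\p(\mu)^{\oplus n_\mu}$, and set
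\[
\scI_m=\{\mu\mid (M_m:M^\p(\mu))\ne0\},\qquad S(\mu)=\Hom_\g(M^\p(\mu),M_r).
\]
If $n_\mu\ne0$, let $e_\mu\in\B$ be a projection onto a summand $T^\p(\mu)$, and let $D(\mu)$ be the simple head of $e_\mu\B$. By \cite[\S4]{AST}, $D(\mu)$ is also the quotient of $S(\mu)$ by the radical of its cell form. Theorem~\ref{A} shows that the $D(\mu)$ exhaust the simple $\B$-modules, and that
\begin{equation}\label{formal}
\dim D(\mu)=n_\mu,\qquad [S(\kappa):D(\mu)]=\dim S(\kappa)e_\mu=(T^\p(\mu):M^\p(\kappa));
\end{equation}
see Lemma~\ref{standard}(2) and \cite[Corollary~5.10]{RS}. The difficulty is to match $S(\mu)$ and $D(\mu)$ with the modules $C(f,\nu)$ and $D(f,\nu)$.

For an $a$-multipartition $\lambda$, let $\lambda^T$ be obtained by transposing every component, and let $\lambda'$ be $\lambda^T$ with its components in reverse order. Put $\lambda^\natural=\lambda^T$ in type $C_n$, and $\lambda^\natural=\lambda$ otherwise. If $|\lambda|\le r$, define
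\begin{equation}\label{hat}
\hat\lambda=\lc+\sum_{t=1}^a\sum_{l=1}^r(\lambda^\natural)^{(t)}_l\,\eta_{t,l},\qquad |\hat\lambda|=|\lambda|.
\end{equation}
The map $\lambda\mapsto\hat\lambda$ is injective. For $m\le r$, the set $\scI_m$ consists of the $\hat\lambda$ with $|\lambda|\in\{m,m-2,\dots\}$ (Lemma~\ref{count}). In types $B_n$ and $D_n$, \eqref{hat} is the definition used in \cite{GR}. The transposition in type $C_n$ is missing there, and Remark~\ref{typeC} shows that it is necessary.

Let $\preceq$ be the partial order generated by declaring $\kappa\preceq\mu$ whenever $[M^\p(\mu):L(\kappa)]\ne0$. Gao and Rui \cite{GR} impose the \emph{saturation condition}
\begin{equation}\label{sat}
\kappa\preceq\mu\ \text{ and }\ \mu\in\scI_m\quad\Longrightarrow\quad\kappa\in\scI_m\qquad(0\le m\le r).
\end{equation}
We use only the following consequence, obtained by taking $m=|\mu|$:
\begin{equation}\label{weak}
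\kappa\preceq\mu\ \text{ and }\ \kappa,\mu\in\scI_r\quad\Longrightarrow\quad|\kappa|\le|\mu|.
\end{equation}
With \eqref{sat} in place of \eqref{weak}, the next statement is their main result \cite[Theorem~D]{GR}.

\begin{THEOREM}\label{B}
Suppose that \eqref{weak} holds. Then:
\begin{itemize}
\item[(1)] $\Hom_\g(M^\p(\hat\lambda),M_r)\cong C(f,\lambda')$ as right $\B$-modules, for every $(f,\lambda)\in\Lambda_{a,r}$.
\item[(2)] $n_{\hat\lambda}\ne0$ if and only if $(f,\lambda')\in\bar\Lambda_{a,r}$, and then $D(\hat\lambda)\cong D(f,\lambda')$.
\item[(3)] $M_r\cong\bigoplus_{(f,\lambda')\in\bar\Lambda_{a,r}}T^\p(\hat\lambda)^{\oplus\dim D(f,\lambda')}$.
\item[(4)] $[C(f,\lambda'):D(\ell,\nu')]=(T^\p(\hat\nu):M^\p(\hat\lambda))$ for $(f,\lambda')\in\Lambda_{a,r}$ and $(\ell,\nu')\in\bar\Lambda_{a,r}$.
\end{itemize}
\end{THEOREM}

The multiplicities in (4) are given by parabolic Kazhdan--Lusztig polynomials \cite{So}.

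The proof in \cite{GR}, which is the only earlier one known to us, constructs singular vectors in quotients of $M_r$. It proves their linear independence by an analysis of leading PBW terms, and then computes the action of $\B$ on them. We need none of these steps. The algebra $\B$ has two chains of ideals. The layers of the first are sums of copies of the $C(f,\lambda')$, and those of the second are sums of copies of the $S(\hat\lambda)$. A weight estimate places a generator of each layer of the first chain in the matching ideal of the second. Matching layers have equal dimension, and this forces them to be isomorphic.

The hypothesis can also be removed.

\begin{THEOREM}\label{C}
Condition \eqref{weak} always holds under Assumption~\ref{ass}.
\end{THEOREM}

Condition \eqref{sat} itself can fail (Example~\ref{ex}). Xiao proved it in the appendix to \cite{GR} under a stronger hypothesis on $\lc$. Rui and Song \cite{RS2}, who apply \cite[Theorem~D]{GR} to arbitrary parameters, verify it in further cases and conjecture it for the remaining weights they need. We do not decide that conjecture, but Theorem~\ref{C} shows that \cite[Theorem~D]{GR} does not depend on it.

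Several of our ingredients are familiar. The second chain consists of the cell ideals of Andersen, Stroppel and Tubbenhauer \cite{AST}, taken in a different order. The weight estimate is the usual vanishing argument for Murphy elements, as in \cite{DR}; related calculations occur in \cite[\S\S4--5]{GR}. Recognizing an ideal from an inclusion of Murphy elements and a dimension count is a known device for tensor space; see \cite{Har}. The proof of Theorem~\ref{C} adapts the tableau criterion for the Bruhat order and, like Xiao's argument, follows a weight along a chain of reflections. No result proved in \cite{GR} is used.

Section~2 describes the first chain of ideals and Section~3 the second. Section~4 proves Theorem~\ref{B}, which completes the proof of the theorem of Gao and Rui. Section~5 proves Theorem~\ref{C} and is not needed for the earlier sections.

\section{The cyclotomic Brauer algebra}

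\subsection{Generators}
The algebra $\B$ is generated by $S_j,E_j$ $(1\le j<r)$ and $X_j$ $(1\le j\le r)$, with the relations of \cite[Definition~2.13]{AMR}. We recall what we need from them. The $S_j$ satisfy the Coxeter relations of $\mathfrak S_r$, and the $X_j$ commute. For $m\le r$, let $\B_m$ be the subalgebra generated by $S_j,E_j$ $(j<m)$ and $X_j$ $(j\le m)$. The elements $E_1,\dots,E_{m-1}$ are conjugate under $\mathfrak S_m$. Let $\mathcal E_m$ be the ideal of $\B_m$ which they generate. Modulo $\mathcal E_m$ the degenerate affine Hecke relations hold, so
\begin{equation}\label{sym}
\begin{gathered}
\text{modulo $\mathcal E_m$, the element $S_j$ $(j<m)$ commutes with every}\\
\text{polynomial in $X_1,\dots,X_m$ that is symmetric in $X_j,X_{j+1}$.}
\end{gathered}
\end{equation}
For $m=r-2f$, put $E^f=E_{r-1}E_{r-3}\cdots E_{m+1}$, with $E^0=1$. This element commutes with $\B_m$. Hence
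\begin{equation}\label{Ef}
E^f\mathcal E_m\subseteq\B E^{f+1}\B,
\end{equation}
where $E^{f+1}$ means $0$ if $m<2$.

\subsection{A weakly cellular basis}
Let $\nu$ be an $a$-multipartition of $m=r-2f$, and put $b_j=|\nu^{(1)}|+\dots+|\nu^{(j)}|$, with $b_0=0$. Let $\mathfrak S_{[\nu]}\subseteq\mathfrak S_m$ be the Young subgroup preserving the intervals $(b_{j-1},b_j]$. Let $\mathfrak t^\nu$ be the tableau filled in order along rows, and $\mathfrak S_\nu\subseteq\mathfrak S_{[\nu]}$ its row stabilizer. Define
\[
\tilde\pi_{[\nu]}=\prod_{j=1}^{a-1}\prod_{c=1}^{b_j}(X_c-u_{a-j}),\qquad
x_\nu=\sum_{w\in\mathfrak S_\nu}w,\qquad
y_\nu=\sum_{w\in\mathfrak S_\nu}(-1)^{\ell(w)}w,
\]
and $n_\nu=\tilde\pi_{[\nu]}y_\nu$. By \eqref{sym}, $\tilde\pi_{[\nu]}$ commutes with $\mathfrak S_{[\nu]}$ modulo $\mathcal E_m$.

Let $\delta(f,\nu)$ be the set of triples $(\mathfrak t,\xi,d)$ of the following kind. The tableau $\mathfrak t=\mathfrak t^\nu d(\mathfrak t)$ lies in the set $\Std(\nu)$ of standard $\nu$-tableaux. The vector $\xi\in\{0,\dots,a-1\}^f$ gives a monomial $X^\xi$ in $X_{r-1},X_{r-3},\dots,X_{m+1}$. The permutation $d$ is one of the distinguished coset representatives, including $1$, which index the choices of $f$ disjoint pairs in $\{1,\dots,r\}$. Thus
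\begin{equation}\label{delta}
|\delta(f,\nu)|=a^f\binom r{2f}(2f-1)!!\,|\Std(\nu)|.
\end{equation}
Write $(f,\nu)\unrhd(h,\tau)$ if $f>h$, or if $f=h$ and $\nu$ dominates $\tau$.

\begin{Theorem}[{\cite[Theorem~7.17]{AMR}, \cite{Go}}]\label{basis}
The elements
\[
d_1^{-1}X^{\xi_1}E^f\,d(\mathfrak t_1)^{-1}n_\nu\,d(\mathfrak t_2)\,X^{\xi_2}d_2,
\qquad(\mathfrak t_1,\xi_1,d_1),(\mathfrak t_2,\xi_2,d_2)\in\delta(f,\nu),
\]
for $(f,\nu)\in\Lambda_{a,r}$, form a weakly cellular basis of $\B$ with respect to $\unrhd$.
\end{Theorem}

As in \cite{GR}, the Murphy basis of the Hecke quotient used in \cite{AMR} has been replaced by its signed version. The modules $C(f,\nu)$ are by definition the right cell modules of this basis.

List $\Lambda_{a,r}$ so that more dominant labels come first. For $\sigma\in\Lambda_{a,r}$, let $A_\sigma$ be the span of the basis elements whose label is $\sigma$ or an earlier one, and let $A_\sigma^-$ be the span of those with an earlier label. These are two-sided ideals, and as right modules
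\begin{equation}\label{Alayer}
A_\sigma/A_\sigma^-\cong C(\sigma)^{\oplus|\delta(\sigma)|}.
\end{equation}
In particular $C(\sigma)A_\sigma^-=0$. Finally, put $z_\nu=x_{\nu^T}$ in type $C_n$, and $z_\nu=y_\nu$ otherwise.

\begin{Lemma}\label{cell}
Let $\sigma=(f,\nu)\in\Lambda_{a,r}$.
\begin{itemize}
\item[(1)] $A_\sigma\subseteq A_\sigma^-+\B\,E^f\tilde\pi_{[\nu]}z_\nu\,\B$.
\item[(2)] If $D$ is a simple $\B$-module with $DA_\sigma^-=0$ and $DA_\sigma\ne0$, then $D\cong D(\sigma)$.
\end{itemize}
\end{Lemma}

\begin{proof}
(1) The basis elements with label $\sigma$ lie in $\B E^fn_\nu\B$. This settles types $B_n$ and $D_n$.

In type $C_n$, consider the semisimple algebra $\C\mathfrak S_{[\nu]}$. Its Specht modules $S^\tau$ are indexed by the multipartitions $\tau$ with the same component sizes as $\nu$. By Young's rule, $y_\nu$ acts non-trivially on $S^{\tau^T}$ exactly when $\tau\unrhd\nu$. The block of $S^{\nu^T}$ lies in the ideal generated by $x_{\nu^T}$, and the block of $S^{\tau^T}$ lies in the ideal generated by $y_\tau$. So $y_\nu$ lies in the ideal generated by $z_\nu$ and the $y_\tau$ with $\tau\rhd\nu$. Multiply on the left by $E^f\tilde\pi_{[\nu]}$, which commutes with $\mathfrak S_{[\nu]}$ modulo $\B E^{f+1}\B$ by \eqref{Ef}. We find that $E^fn_\nu$ lies in the ideal generated by $E^f\tilde\pi_{[\nu]}z_\nu$, the elements $E^fn_\tau$ with $\tau\rhd\nu$, and $E^{f+1}$. Each $E^fn_\tau$ is a basis element in $A_\sigma^-$. So is $E^{f+1}$ when it is non-zero, with label $(f+1,(\emptyset,\dots,\emptyset,(1^{m-2})))$.

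(2) The module $D$ is a quotient of $A_\sigma/A_\sigma^-$, hence of $C(\sigma)$. Thus $C(\sigma)A_\sigma\ne0$, which means that the form on $C(\sigma)$ is non-zero. Then $D(\sigma)$ is the head of $C(\sigma)$ by \cite[Proposition~3.2]{GL}.
\end{proof}

\section{Parabolic category $\mathcal O$ in types $B_n$, $C_n$ and $D_n$}

\subsection{Standard facts}
The following properties of the highest weight category $\mathcal O^\p$ are well known; see \cite[\S9.8 and Chapter~11]{Hum} and \cite{Rin}.

\begin{Lemma}\label{standard}\leavevmode
\begin{itemize}
\item[(1)] If $\Ext^1_{\mathcal O^\p}(M^\p(\mu),Y)\ne0$, then $Y$ has a composition factor $L(\kappa)$ with $\kappa\succ\mu$. In particular, $\Ext^1_{\mathcal O^\p}(M^\p(\mu),M^\p(\kappa))=0$ unless $\mu\prec\kappa$.
\item[(2)] If $T$ is tilting, then $\Hom_\g(-,T)$ is exact on short exact sequences of modules with parabolic Verma flags, and $\dim\Hom_\g(M^\p(\mu),T)=(T:M^\p(\mu))$.
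\item[(3)] Every composition factor $L(\kappa)$ of $T^\p(\mu)$ satisfies $\kappa\preceq\mu$.
\end{itemize}
\end{Lemma}

We give $\Z^n=\bigoplus_j\Z\eps_j$, and its translate $\lc+\Z^n$, the lexicographic order $\le$. This total order respects addition, positive roots are positive for it, and
$\eps_1>\dots>\eps_n>0>-\eps_n>\dots>-\eps_1$.

\subsection{Tensor modules}\label{tensor}
Let $C$ be the Casimir element that acts by $(\mu,\mu+2\rho)$ on a module of highest weight $\mu$. It acts on $V$ by $\dim V-\eps_\g$. Put $\Omega=\frac12(\Delta(C)-C\otimes1-1\otimes C)$. The action in Theorem~\ref{A} is as follows.
\begin{itemize}
\item $S_j$ is $\eps_\g$ times the flip of the $j$th and $(j+1)$st copies of $V$.
\item $E_j$ acts on these two copies by evaluation followed by coevaluation, $V^{\otimes2}\to\C\to V^{\otimes2}$.
\item $X_j$ acts on $M_{j-1}\otimes V$ by $\eps_\g\big(\Omega+\frac12(\dim V-\eps_\g)\big)$.
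\end{itemize}
Thus $\B_m$ acts on $M_r=M_m\otimes V^{\otimes(r-m)}$ through an action on $M_m$. For $m=r-2f$ we have $M_rE^f\cong M_m$ as $(\g,\B_m)$-bimodules.

Let $\mathfrak l$ be the Levi subalgebra of $\p$, let $\mathfrak u^-$ be the opposite nilradical, and let $F(\mu)$ be the simple $\mathfrak l$-module of highest weight $\mu$. Write $V=V_1\oplus\dots\oplus V_a$, where $V_t\cong F(\eta_{t,1})$. The weights of $V_t$ exceed those of $V_{t+1}$, and the $2r$ largest of them are $\eta_{t,1}>\dots>\eta_{t,2r}$. Each $V_{\le t}=V_1\oplus\dots\oplus V_t$ is a $\p$-submodule. Let $\bm$ be a highest weight vector of $M^\p(\lc)$. As $\dim F(\lc)=1$, the tensor identity gives
\begin{equation}\label{tid}
M_m\cong U(\g)\otimes_{U(\p)}(\C\bm\otimes V^{\otimes m}),\qquad M_m=U(\mathfrak u^-)(\bm\otimes V^{\otimes m}).
\end{equation}

\begin{Lemma}[{cf.\ \cite[Lemmas~4.11--4.12]{RS}}]\label{eigen}
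If $v\in V_{\le t}$, then
\[
(\bm\otimes v)(X_1-u_1)\cdots(X_1-u_t)=0.
\]
\end{Lemma}

\begin{proof}
By \eqref{tid}, the submodules $U(\g)(\bm\otimes V_{\le t})$ filter $M_1$ with quotients $M^\p(\lc+\eta_{t,1})$. On $M_1$ the operator $X_1$ equals $\frac12\eps_\g\big(C-(\lc,\lc+2\rho)\big)$. So it preserves the filtration and acts on the $t$th quotient by $u_t$.
\end{proof}

\begin{Lemma}\label{count}
For $m\le r$, the set $\scI_m$ consists of the weights $\hat\lambda$ with $(f,\lambda)\in\Lambda_{a,m}$. For $(f,\lambda)\in\Lambda_{a,r}$ we have $(M_r:M^\p(\hat\lambda))=|\delta(f,\lambda')|$.
\end{Lemma}

\begin{proof}
By \eqref{tid}, $(M_m:M^\p(\mu))$ is the multiplicity of $F(\mu)$ in $F(\lc)\otimes V^{\otimes m}$. Suppose $|\lambda|<r$. Since $p_t-p_{t-1}\ge2r$, the Pieri rules for the general linear, orthogonal and symplectic factors of $\mathfrak l$ apply in their stable form. They give $F(\hat\lambda)\otimes V\cong\bigoplus_\tau F(\hat\tau)$, where $\tau$ runs over the multipartitions obtained from $\lambda$ by adding or removing a box.

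Let $\mathsf U$ and $\mathsf D$ be the operators that add and remove a box in all possible ways. They satisfy $\mathsf{DU}-\mathsf{UD}=a$ (see \cite{St}), so $\mathsf D\mathsf U^j\emptyset=aj\,\mathsf U^{j-1}\emptyset$. Induction on $m$ gives
\[
(\mathsf U+\mathsf D)^m\emptyset=\sum_f a^f\binom m{2f}(2f-1)!!\;\mathsf U^{m-2f}\emptyset .
\]
The coefficient of $\lambda$ in $\mathsf U^{|\lambda|}\emptyset$ is $|\Std(\lambda)|=|\Std(\lambda')|$. Now compare with \eqref{delta}.
\end{proof}

\subsection{The second chain of ideals}
We assume \eqref{weak} from here to the end of Section~4. List $\scI_r$ as $\mu_1,\dots,\mu_s$, in increasing order of $|\mu|$, and in increasing lexicographic order when $|\mu|$ is fixed. By \eqref{weak},
\begin{equation}\label{refine}
\mu_j\preceq\mu_l\quad\Longrightarrow\quad j\le l .
\end{equation}
For $\mu=\mu_j$, define the two-sided ideal
\[
J_\mu=\{b\in\B\mid [M_rb:L(\mu_l)]=0\text{ for all }l>j\}.
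\]
Put $J_\mu^-=J_{\mu_{j-1}}$, or $J_\mu^-=0$ if $j=1$. Note that $J_{\mu_s}=\B$.

\begin{Prop}\label{Jlayer}
For $\mu\in\scI_r$, we have $J_\mu/J_\mu^-\cong S(\mu)^{\oplus\dim S(\mu)}$ as right $\B$-modules.
\end{Prop}

\begin{proof}
By Lemma~\ref{standard}(1) and \eqref{refine}, a parabolic Verma flag of $M_r$ can be rearranged into a filtration
\[
M_r=N_0\supset N_1\supset\dots\supset N_s=0,\qquad N_{j-1}/N_j\cong M^\p(\mu_j)^{\oplus d_j}.
\]
Here $d_j=\dim S(\mu_j)$ by Lemma~\ref{standard}(2). Every non-zero quotient of $N_j$ has a composition factor $L(\mu_l)$ with $l>j$, whereas $M_r/N_j$ has none, by \eqref{refine}. So $b\in J_{\mu_j}$ if and only if $N_jb=0$. By Theorem~\ref{A}, this says that $J_{\mu_j}=\Hom_\g(M_r/N_j,M_r)$. Now apply $\Hom_\g(-,M_r)$ to
\[
0\to N_{j-1}/N_j\to M_r/N_j\to M_r/N_{j-1}\to0
\]
and use Lemma~\ref{standard}(2).
\end{proof}

\section{Proof of Theorem~\ref{B}}

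The two chains are related by the following estimate.

\begin{Prop}\label{key}
Let $(f,\lambda)\in\Lambda_{a,r}$ and $\nu=\lambda'$. Then $E^f\tilde\pi_{[\nu]}z_\nu\in J_{\hat\lambda}$.
\end{Prop}

\begin{proof}
Put $m=r-2f$, $\pi=\tilde\pi_{[\nu]}$, $z=z_\nu$ and $\bar M=M_m/M_m\mathcal E_m$. We first show that
\begin{equation}\label{bound}
\text{every weight of $\bar M\pi z$ is at most $\hat\lambda$.}
\end{equation}
Since $S_j$ is $\eps_\g$ times a flip, in every type $z$ acts on $V^{\otimes m}$ as a product of antisymmetrizers. These are taken over disjoint sets of positions which cover $\{1,\dots,m\}$. There is one set for each column of $\lambda^\natural$, and its size is the length of that column. The sets for the $t$th component lie in $(b_{j-1},b_j]$, where $j=a+1-t$.

Let $w\in\bar M$ be the image of $\bm\otimes v_1\otimes\dots\otimes v_m$, with the $v_c$ taken from a fixed weight basis of $V$. Suppose $w\pi z\ne0$. Let $Z$ be the set belonging to a column of the $t$th component, and let $j=a+1-t$.

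The vectors $v_c$ with $c\in Z$ are distinct, because $wz\pi=w\pi z\ne0$. Moreover, none of them lies in $V_{\le t-1}$. To see this, suppose $c\in Z$ and $v_c\in V_{\le t-1}$, and consider the factor
\[
\pi_1=\prod_{l=j}^{a-1}\ \prod_{e=1}^{b_l}(X_e-u_{a-l})
\]
of $\pi$. It is symmetric in $X_1,\dots,X_{b_j}$, and $c\le b_j$. By \eqref{sym} it commutes on $\bar M$ with the transposition $(1,c)$, which we read as $1$ if $c=1$. It is also divisible by $(X_1-u_1)\cdots(X_1-u_{t-1})$. Lemma~\ref{eigen} then gives $w\pi_1=w(1,c)\pi_1(1,c)=0$, a contradiction.

It follows that the weights of the $v_c$ with $c\in Z$ add up to at most $\eta_{t,1}+\dots+\eta_{t,|Z|}$. Summing over all columns shows that the weight of $w$ is at most $\hat\lambda$. By \eqref{tid}, the vectors $w\pi z$ generate $\bar M\pi z$ over $U(\mathfrak u^-)$. This proves \eqref{bound}.

Now let $\kappa\in\scI_r$ be such that $L(\kappa)$ is a composition factor of $M_rE^f\pi z\cong M_m\pi z$. Then $L(\kappa)$ occurs in $M_m\mathcal E_m$ or in $\bar M\pi z$. The first module is a sum of quotients of $M_{m-2}$, or is zero if $m<2$. If $L(\kappa)$ occurs there, then $|\kappa|\le m-2$ by \eqref{weak}. If it occurs in the second, then $|\kappa|\le m$ by \eqref{weak}, and $\kappa\le\hat\lambda$ by \eqref{bound}. In neither case does $\kappa$ come after $\hat\lambda$ in our list.
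\end{proof}

In the next lemma, the two chains may order the index set differently.

\begin{Lemma}\label{two}
Let $(A_\sigma)$ and $(J_\sigma)$ be two chains of two-sided ideals in a finite-dimensional algebra $B$. Suppose that they are indexed by the same finite set and that both end with $B$. Let $A_\sigma^-$ and $J_\sigma^-$ denote the preceding terms, or $0$ for the first term. Assume that, for all $\sigma$,
\[
A_\sigma\subseteq A_\sigma^-+J_\sigma\qquad\text{and}\qquad\dim A_\sigma/A_\sigma^-=\dim J_\sigma/J_\sigma^- .
\]
Then $J_\sigma\subseteq J_\sigma^-+A_\sigma$, and $A_\sigma/A_\sigma^-\cong J_\sigma/J_\sigma^-$ as bimodules.
\end{Lemma}

\begin{proof}
Choose a subspace $U_\sigma\subseteq A_\sigma\cap J_\sigma$ with $A_\sigma=A_\sigma^-\oplus U_\sigma$. Then $B=\bigoplus_\sigma U_\sigma$, and $A_\sigma$ is the sum of the $U_\tau$ for $\tau$ up to $\sigma$ in the first order. The ideal $J_\sigma$ contains the sum of the $U_\tau$ for $\tau$ up to $\sigma$ in the second order, and equals it by dimension. Hence $J_\sigma=J_\sigma^-\oplus U_\sigma$ and $A_\sigma\cap J_\sigma=(A_\sigma^-\cap J_\sigma^-)\oplus U_\sigma$. So both layers are isomorphic to $(A_\sigma\cap J_\sigma)/(A_\sigma^-\cap J_\sigma^-)$.
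\end{proof}

\noindent\textbf{Proof of Theorem~\ref{B}:}
By Lemma~\ref{count}, $\sigma=(f,\lambda')\mapsto\hat\lambda$ is a bijection $\Lambda_{a,r}\to\scI_r$. Write $J_\sigma=J_{\hat\lambda}$. Lemma~\ref{cell}(1) and Proposition~\ref{key} give $A_\sigma\subseteq A_\sigma^-+J_\sigma$. Lemmas~\ref{standard}(2) and~\ref{count} show that $S(\hat\lambda)$ and $C(\sigma)$ have the same dimension $d>0$. By \eqref{Alayer} and Proposition~\ref{Jlayer}, Lemma~\ref{two} applies, and
\[
C(\sigma)^{\oplus d}\cong A_\sigma/A_\sigma^-\cong J_\sigma/J_\sigma^-\cong S(\hat\lambda)^{\oplus d}.
\]
The Krull--Schmidt theorem yields (1).

Suppose $n_{\hat\lambda}\ne0$, and put $D=D(\hat\lambda)$. By \eqref{formal}, $D$ is a composition factor of $S(\hat\lambda)\cong C(\sigma)$. Hence both $J_\sigma^-$ and $A_\sigma^-$ annihilate it. The idempotent $e_{\hat\lambda}$ does not annihilate $D$, and it lies in $J_\sigma$ by Lemma~\ref{standard}(3) and \eqref{refine}. Since $J_\sigma\subseteq J_\sigma^-+A_\sigma$, we get $DA_\sigma\ne0$. So $D\cong D(\sigma)$ by Lemma~\ref{cell}(2). Every simple module arises in this way, and the non-zero $D(\sigma)$ are pairwise non-isomorphic. This proves (2).

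Parts (3) and (4) follow from (1), (2) and \eqref{formal}.\qed

\medskip
We also recover \cite[Theorem~C]{GR}.

\begin{Cor}
Let $(f,\lambda)\in\Lambda_{a,r}$ and $K=M_rE^{f+1}\B$. Then
\[
\Hom_\g(M^\p(\hat\lambda),M_r/K)\cong C(f,\lambda').
\]
\end{Cor}

\begin{proof}
The module $K$ is zero or a sum of quotients of $M_{r-2f-2}$. By \eqref{weak} it has no composition factor $L(\kappa)$ with $\kappa\succeq\hat\lambda$. So $\Hom$ and $\Ext^1$ from $M^\p(\hat\lambda)$ to $K$ vanish, by Lemma~\ref{standard}(1). Now use Theorem~\ref{B}(1).
\end{proof}

\begin{Remark}\label{typeC}
Let $\g=\mathfrak{sp}_{2n}$, $r=2$ and $\lambda=((2),\emptyset,\dots,\emptyset)$. Without the transposition, \eqref{hat} would give the weight $\lc+2\eps_1$. The corresponding singular vector of $M_2$ is $\bm\otimes v\otimes v$, with $v$ of weight $\eps_1$, and $S_1$ acts on it by $-1$. On the other hand, $C(0,\lambda')$ is spanned by the class of $n_{\lambda'}=1$, and $1-S_1=n_{(\emptyset,\dots,\emptyset,(2))}$ belongs to a more dominant cell. So $S_1$ acts on $C(0,\lambda')$ by $+1$. Thus in type $C_n$ the statement of \cite[Theorem~D]{GR} must be read with the labelling \eqref{hat}.
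\end{Remark}

\section{Proof of Theorem~\ref{C}}

Let $\Phi_I=\Phi\cap\Z I$, let $W_I$ be its Weyl group, and let $M(\mu)$ denote an ordinary Verma module. We use two classical results, both stated for the dot action.

\emph{Jantzen's criterion} (\cite{Jan}, \cite[\S9.13]{Hum}) says that $M^\p(\mu)$ is simple if and only if
\begin{equation}\label{jantzen}
\sum_\beta\ \sum_{w\in W_I}(-1)^{\ell(w)}\ch M(ws_\beta\cdot\mu)=0,
\end{equation}
where $\beta$ runs over the roots in $\Phi^+\setminus\Phi_I$ with $\langle\mu+\rho,\beta^\vee\rangle\in\Z_{>0}$.

\emph{The BGG theorem} \cite[\S5.1]{Hum} says that if $[M(\mu):L(\kappa)]\ne0$, then $\kappa$ is reached from $\mu$ by steps
\begin{equation}\label{step}
\zeta\longmapsto s_\beta\cdot\zeta,\qquad\beta\in\Phi^+,\quad\langle\zeta+\rho,\beta^\vee\rangle\in\Z_{>0}.
\end{equation}
The same is therefore true whenever $\kappa\preceq\mu$.

Put $\bar t=a+1-t$ and $w_t=\eps_\g u_t$. Let $\Xi_t$ be the set of non-zero weights of $V_t$. It is stable under $W_I$, and $\Xi_{\bar t}=-\Xi_t$. We call $(\mu+\rho,\eta)$ the \emph{value} of $\mu$ at $\eta$. The value of $\lc$ at $\eta_{t,l}$ is $w_t+\frac12-l$. All values of $\lc$ on $\Xi_t$ lie in one coset of $\Z$, and we compare numbers within a coset in the obvious way. The largest value is $w_t-\frac12$, the smallest is $\frac12-w_{\bar t}$, and each of these is taken once. Furthermore,
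\begin{equation}\label{long}
w_t+w_{\bar t}\in\Z_{\ge2r}.
\end{equation}
Indeed, this sum is $\dim V_t$ if $t\ne\bar t$, and is $\dim V_t-\eps_\g$ if $t=\bar t$.

\begin{Lemma}\label{gap}
If $s+t\ge a+1$, then $w_s+w_t\notin\Z_{\le2r-2}$.
\end{Lemma}

\begin{proof}
Suppose the contrary, with $s\le t$. By \eqref{long} we have $s\ne\bar t$, so $\bar t<s\le t$. Let $g=w_{\bar t}-\frac12$ be the largest value of $\lc$ on $\Xi_{\bar t}$, and let $h=\frac12-w_{\bar s}$ be its smallest value on $\Xi_s$. By \eqref{long}, both $w_{\bar t}-w_s$ and $w_{\bar s}-w_t$ are integers $\ge2$. Hence $g$ and $g-1$ lie above all values on $\Xi_s$, while $h$ and $h+1$ lie below all values on $\Xi_{\bar t}$.

Put $\eta=\eta_{\bar t,1}$. If $s<t$, let $\eta'\in\Xi_s$ be the weight with value $h$. If $s=t$, let $\eta'=-\eta_{\bar t,2}$, which has value $1-g=h+1$. In both cases $\beta=\eta-\eta'$ is one of the roots occurring in \eqref{jantzen} for $\lc$. The weight $\mu=s_\beta\cdot\lc$ arises by exchanging the values at $\eta$ and $\eta'$, and those at $-\eta$ and $-\eta'$. By the preceding paragraph $\mu+\rho$ is $\Phi_I$-regular, so its stabilizer in $W_I$ is trivial.

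Let $\gamma\in\Phi^+\setminus\Phi_I$ satisfy $s_\gamma\cdot\lc\in W_I\cdot\mu$. Then $s_\gamma\cdot\lc$ and $\mu$ have the same multiset of values on every $\Xi_j$. We claim that $\gamma=\beta$.

\smallskip\noindent\textbf{Case 1: $s=t$.} The values $g$ and $g-1$ have disappeared from $\Xi_{\bar t}$. So $s_\gamma$ moves both $\eta_{\bar t,1}$ and $\eta_{\bar t,2}$. As $\gamma\notin\Phi_I$, this forces $\gamma=\beta$.

\smallskip\noindent\textbf{Case 2: $s<t$.} The value $g$ has disappeared from $\Xi_{\bar t}$, and $h$ has disappeared from $\Xi_s$. So $s_\gamma$ moves both $\eta$ and $\eta'$, and $\gamma=\eta\pm\eta'$. Suppose $\gamma=\eta+\eta'$. Comparing values on $\Xi_{\bar t}$ gives $h=-h$, so $h=0$. By \eqref{long} this excludes $s=\bar s$. Comparing values on $\Xi_s$ now gives $g=0$, contrary to $g\ne h$.

\smallskip
Thus $\ch M(\mu)$ has coefficient $1$ in the sum \eqref{jantzen} for $\lc$. Verma characters are linearly independent, so $M^\p(\lc)$ is not simple. This contradicts Assumption~\ref{ass}.
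\end{proof}

\noindent\textbf{Proof of Theorem~\ref{C}:}
For $x\in\C$ and $1\le t\le a$, let $N_{x,t}(\zeta)$ be the number of $\eta\in\Xi_1\cup\dots\cup\Xi_t$ at which the value of $\zeta$ lies in $x+\frac12+\mathbb N$. A step \eqref{step} exchanges the values at one or two pairs $\eta>\eta'$. In each pair, the old value at $\eta$ exceeds that at $\eta'$ by a positive integer. If $\eta'$ lies in $\Xi_1\cup\dots\cup\Xi_t$, then so does $\eta$. Hence a step cannot increase $N_{x,t}$, and
\begin{equation}\label{mono}
\kappa\preceq\mu\quad\Longrightarrow\quad N_{x,t}(\kappa)\le N_{x,t}(\mu).
\end{equation}

Give the box in row $l$ and column $c$ of the $s$th component the \emph{content} $w_s+c-l$. Build $\hat\lambda$ from $\lc$ by adding the boxes of $\lambda^\natural$ one at a time. Such a box, of content $x$, raises the value at $\eta_{s,l}$ from $x-\frac12$ to $x+\frac12$. It also lowers the value at $-\eta_{s,l}\in\Xi_{\bar s}$ from $-x+\frac12$ to $-x-\frac12$. Therefore
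\begin{equation}\label{boxes}
\begin{aligned}
N_{x,t}(\hat\lambda)-N_{x,t}(\lc)={}&\#\{\text{boxes of $\lambda^\natural$ of content $x$ in components $s\le t$}\}\\
&-\#\{\text{boxes of $\lambda^\natural$ of content $-x$ in components $s\ge\bar t$}\}.
\end{aligned}
\end{equation}

Let $\hat\lambda\preceq\hat\nu$ in $\scI_r$, and let $x$ be the content of a box of $\lambda^\natural$ or $\nu^\natural$. Let $t$ be the last component in which either of them has a box of content $x$. Then $x-w_t$ is an integer of absolute value less than $r$. If either of them had a box of content $-x$ in a component $s\ge\bar t$, we would get $w_s+w_t\in\Z_{\le2r-2}$, contradicting Lemma~\ref{gap}. So for both multipartitions the right side of \eqref{boxes} is the total number of boxes of content $x$. By \eqref{mono}, $\lambda^\natural$ has at most as many such boxes as $\nu^\natural$. Summing over $x$ gives $|\lambda|\le|\nu|$.\qed

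\begin{Example}\label{ex}
Take $\g=\mathfrak{so}_{10}$, $k=1$, $I=I_1$, $r=2$ and $c_1=-\frac32$. Then $\lc+\rho=\frac12(5,3,1,-1,-3)$. For each $\beta$ in \eqref{jantzen}, the vector $s_\beta(\lc+\rho)$ has two equal coordinates, so the inner sum vanishes. Thus Assumption~\ref{ass} holds.

Let $\mu=\lc-2\eps_5\in\scI_2$, so that $\mu+\rho=\frac12(5,3,1,-1,-7)$. Only $\beta=\eps_1+\eps_2$ contributes to \eqref{jantzen}, so $M^\p(\mu)$ is not simple. The only $I$-dominant weight below $\mu$ in its dot orbit is $\kappa=\lc-2(\eps_1+\dots+\eps_5)$. Hence $\kappa\prec\mu$, although $\kappa\notin\scI_2$. So \eqref{sat} fails here, while Theorem~\ref{B} still applies by Theorem~\ref{C}.
\end{Example}

\end{document}
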